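# Two-phase membranes without symmetry: the sharp-interface limit and the regularity of minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Γ-limit of the phase-field Canham–Helfrich energy for closed immersed surfaces of any genus, with no symmetry or small-energy assumption. The limit is the Jülicher–Lipowsky energy, with additional terms for collapsed necks and handles. It has minimizers. Away from finitely many points, every minimizer is $C^{1,\alpha}$ across the phase boundary. Outside a closed set of zero length, the phase boundary is a smooth curve, and the membrane is $C^{1,1}$ and smooth up to that curve. The exceptional set is empty under an explicit condition on the moduli, which allows arbitrary contrast in bending rigidity.

## 1. Introduction

The Jülicher–Lipowsky model [14] assigns to a closed surface with phases $M^\pm$ and interface $\Gamma$ the energy
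$$\sum_\pm\int_{M^\pm}k^\pm(H-H_s^\pm)^2+k_G^\pm K\,d\mu+\sigma\,\mathrm{length}(\Gamma).\tag{1}$$
Its phase-field approximation is
$$\mathcal E_\varepsilon(f,u)=\int_\Sigma k(u)(H-H_s(u))^2+k_G(u)K+\varepsilon|\nabla u|^2+\frac{W(u)}\varepsilon\,d\mu .\tag{2}$$
There are two basic questions. Does (2) converge to (1)? And are minimizers $C^1$ across a regular interface, as one assumes when deriving the shape equations?

**Previous results.** Under rotational symmetry, Helmers [13] proved Γ-convergence and $C^1$ regularity across interfaces, and Choksi, Morandotti and Veneroni [7] independently proved existence of minimizers. The $C^1$ property there comes from the embedding $W^{2,2}\subset C^1$ for curves, which fails for surfaces. Without symmetry, the following was known.

- Elliott and Stinner [10] derived the limit by formal asymptotics.
- Brazda, Lussardi and Stefanelli [4] found minimizers among curvature varifolds.
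- Olbermann and Röger [23] proved compactness and a lower bound for a Willmore-type bending energy, under a small-energy hypothesis that forces multiplicity one. See also [18].
- Eichmann [9] derived an Euler–Lagrange equation on the interface under regularity assumptions.

For one phase, Mondino and Scharrer [21] proved existence and regularity of minimizing bubble trees of spheres. To our knowledge, neither the Γ-limit nor the regularity of minimizers at the interface was known without symmetry.

### Setting

Let $\Sigma$ be a closed connected oriented surface of genus $g$, and let $J=[-C_0,C_0]$ with $C_0\ge1$. In (2), $f:\Sigma\to\mathbb R^3$ is a smooth immersion and $u:\Sigma\to J$ is Lipschitz. We write $\nu$ for the normal, $A=d\nu$, $H=\operatorname{tr}A$ and $K=\det A$.

The functions $k>0$, $k_G$, $H_s$ and $W\ge0$ are continuous on $J$, and $W$ vanishes exactly at $\pm1$. Put $k^\pm=k(\pm1)$, and so on, and $\sigma=2\int_{-1}^1\sqrt W$. Let $\bar k_G=\max_Jk_G=k_G(u_*)$. We assume throughout that
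$$b:=\bar k_G-k_G<4k\quad\text{on }J.\tag{H}$$
In [13], $\bar k_G=0$ and $b<2k$. Define
$$Q(u,A)=kH^2-bK=(k-\tfrac b4)H^2+\tfrac b2|A^\circ|^2,\qquad e(u,A)=k(H-H_s)^2-bK .$$
Both are convex in $A$, and $Q\ge cH^2$. By Gauss–Bonnet, the bending part of (2) equals $\int e\,d\mu+2\pi\chi(\Sigma)\bar k_G$.

A configuration is *admissible* if
$$\int d\mu=\mathcal A_0,\qquad\int u\,d\mu=\bar u\mathcal A_0,\qquad\mathcal V:=\tfrac13\int f\cdot\nu\,d\mu=\mathcal V_0 .$$
Here $|\bar u|<1$, $\mathcal V_0>0$, and
$$36\pi\mathcal V_0^2/\mathcal A_0^3\in(0,1)\setminus\{1/d:d=2,\dots,g+1\}.\tag{3}$$
For spheres no value in $(0,1)$ is excluded. The volume constraint may also be omitted throughout.

### Limit objects

A *$\Lambda$-immersion* of a planar domain is a $W^{2,2}$ map whose differential has singular values in $[1/\Lambda,\Lambda]$ a.e. A *weak immersion* is locally a $\Lambda$-immersion for some $\Lambda$.

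Let $S$ be a closed, possibly disconnected Riemann surface. A *branched immersion* $f:S\to\mathbb R^3$ is a conformal weak immersion outside a finite set, with $\int(1+|A|^2)d\mu<\infty$. Each $p\in S$ has a multiplicity $m_p\in\mathbb N$ (see (T1) below), and $p$ is a branch point if $m_p>1$.

For $u=2\cdot1_E-1$, the interface length $L(f,u)$ is the total variation of the $\mathbb R^3$-valued form $d(1_E\,df)$. Mollifying $f$ shows that in charts
$$L=\int_{\partial^*E}|df(\tau)|\,d\mathcal H^1 ,$$
where $\tau$ is the unit tangent and $df$ is the precise representative.

**Definition.** A *membrane* $\mathcal M$ consists of a branched immersion $f:S\to\mathbb R^3$, a finite set $P$ containing its branch points, a function $u:S\setminus P\to\{\pm1\}$ with $L(f,u)<\infty$, a partition of $P$ into *clusters* $\mathcal C$, and integers $g_{\mathcal C}\ge0$, such that:

1. $f$ is constant on each cluster;
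2. $\sum_{p\in\mathcal C}(m_p-1)$ is even for each cluster;
3. $\Sigma$ is obtained by removing discs around $P$ and gluing in, for each $\mathcal C$, a connected oriented surface of genus $g_{\mathcal C}$ with $|\mathcal C|$ boundary circles.

Let $\theta_j$ be the infimum of $\int Q(v,A)d\mu$ over smooth immersions of a once-punctured surface of genus $j$ whose end is the exterior of a disc in a plane, and over Lipschitz $J$-valued functions $v$. Thus $\theta_0=0$. Put $\Theta_{\mathcal C}=\theta_{g_{\mathcal C}}$ if $\sum_{p\in\mathcal C}m_p=1$, and $\Theta_{\mathcal C}=0$ otherwise. The limit energy is
$$\mathcal E(\mathcal M)=\int_Se(u,A)\,d\mu+\sigma L(f,u)+\sum_{\mathcal C}\Theta_{\mathcal C}+2\pi\chi(\Sigma)\bar k_G .$$
This equals (1) if $P=\emptyset$, and also whenever $g=0$ and $\bar k_G=0$, as in [13]. For $g=0$ and $N$ unbranched spheres, it equals (1) plus $-4\pi\bar k_G(N-1)$.

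### Results

Write $[f,u]$ or $[\mathcal M]$ for the measure $(f,\nu,u)_\#\mu$ on $\mathbb R^3\times S^2\times J$.

**Theorem 1 (sharp-interface limit).**

(i) Let $\varepsilon_n\to0$, and let $(f_n,u_n)$ be admissible with $\mathcal E_{\varepsilon_n}(f_n,u_n)$ bounded. After translations and passage to a subsequence, $[f_n,u_n]\to[\mathcal M]$ narrowly for an admissible membrane with $\mathcal E(\mathcal M)\le\liminf\mathcal E_{\varepsilon_n}(f_n,u_n)$.

(ii) For every admissible membrane $\mathcal M$ there are admissible $(f_\varepsilon,u_\varepsilon)$ with $[f_\varepsilon,u_\varepsilon]\to[\mathcal M]$ and $\limsup\mathcal E_\varepsilon(f_\varepsilon,u_\varepsilon)\le\mathcal E(\mathcal M)$.

Thus $\mathcal E_\varepsilon$ Γ-converges in the narrow topology to $\mathbf V\mapsto\inf\{\mathcal E(\mathcal M):[\mathcal M]=\mathbf V\}$. Up to translations, almost minimizers of $\mathcal E_\varepsilon$ subconverge to minimizers of $\mathcal E$, which therefore exist.

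**Theorem 2 (regularity).** Let $\mathcal M$ minimize $\mathcal E$ among admissible membranes. Let $S^\circ=S\setminus P$ if $g>0$, and $S^\circ=\{p:m_p=1\}$ if $g=0$. Let $\Gamma\subset S^\circ$ be the support of $Du$.

(a) Near every point of $S^\circ$, $f$ is a $C^{1,\alpha}$ immersion for some $\alpha>0$.

(b) There is a relatively closed set $Z\subset\Gamma$ with $\mathcal H^1(Z)=0$ such that near each point of $S^\circ\setminus Z$ the membrane is the graph of a $C^{1,1}$ function. In these coordinates the interface is empty or a $C^\infty$ curve, and the function is $C^\infty$ up to the curve from each side.

(c) Put $\gamma_1=|4(k^+-k^-)+k_G^+-k_G^-|$ and $\gamma_2=|k_G^+-k_G^-|$. Then $Z=\emptyset$ if
$$(\gamma_1+\gamma_2)^2+\max\{\tfrac{64}9\gamma_1\gamma_2,\;4\gamma_2(\gamma_1+\gamma_2)\}<16(k^++k^-)^2.\tag{R}$$

Condition (R) does not involve $H_s^\pm$ or $\sigma$. It holds for any ratio $k^+/k^-$ if $|k_G^+-k_G^-|\le\min k^\pm$. It also holds if $k_G^\pm=-ck^\pm$ with $0\le c\le2$ and $\max k^\pm/\min k^\pm<2+\sqrt3$.

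**Corollary 3.** Let $g=0$, and fix the constraints and $k_0>0$. If $|k^\pm-k_0|$, $b^\pm$, $|H_s^\pm|$ and $\sigma$ are small enough, then every minimizer is an embedded $C^{1,1}$ sphere, divided into smooth pieces by finitely many disjoint smooth closed curves.

As in [13], self-intersections are allowed in general. We claim no additional regularity on the finite set $S\setminus S^\circ$, and we do not know whether $Z$ can be nonempty when (R) fails.

## 2. Preliminaries

Write $S_r$ for $S$ minus the coordinate discs of radius $r$ about $P$. We use the following known results.

**(T1)** [15, 22] In a holomorphic coordinate centred at $p$, a branched immersion is $W^{2,2}$ and satisfies $|\partial_1f|=e^{\omega}|z|^{m_p-1}$ with $\omega$ continuous. Moreover $\int K\,d\mu=2\pi(\chi(S)+\sum_p(m_p-1))$, and the Li–Yau inequality $16\pi\sum_{f(p)=x}m_p\le\int H^2d\mu$ holds.

**(T2)** [12, 16] A weak immersion has bi-Lipschitz $W^{2,2}$ isothermal coordinates.

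**(T3)** [12, 22] For a conformal weak immersion of a disc with $\int|A|^2d\mu$ small, $\log|\partial_1f|$ differs from a harmonic function by at most $C\int|A|^2d\mu$.

**(T4)** [5, Theorem 1 and the description of convergence following it] Let $f_n$ be immersions of $\Sigma$ with area $\mathcal A_0$ and bounded $\int H^2d\mu$. After translations and passage to a subsequence, there are a branched immersion $f:S\to\mathbb R^3$ of area $\mathcal A_0$, a finite set $P$ containing its branch points, radii $r_n\to0$, and orientation-preserving embeddings $\psi_n:S_{r_n}\to\Sigma$ such that $f_n\circ\psi_n\rightharpoonup f$ in $W^{2,2}_{\rm loc}(S\setminus P)$.

The $\psi_n$ are built from Deligne–Mumford maps and conformal rescalings, so the pulled-back conformal structures converge smoothly on compact sets. We include the concentration points of $|A_n|^2\mu_n$ in $P$. By (T3), the induced metrics are then locally uniformly bounded above and below.

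**(T5)** [6, 8] Let $(V,\varpi)\in W^{1,2}\times L^2$ solve
$$\operatorname{div}(\mathbb B\,DV)+\nabla\varpi=\operatorname{div}\Xi,\qquad\operatorname{div}V=0$$
in a disc cut by a $C^{j+1,\beta}$ curve, $j\ge0$. Suppose that $\mathbb B$ is uniformly positive definite and that $\mathbb B,\Xi$ are piecewise $C^{j,\beta}$, that is, $C^{j,\beta}$ up to the curve from each side. Then $DV$ and $\varpi$ are locally piecewise $C^{j,\beta'}$ for some $\beta'>0$.

A cut-off between two $W^{2,2}$-close immersions need not be an immersion. We overcome this by mollifying at a variable scale, an idea of Schoen and Uhlenbeck [24]. Let $\Omega=B_2\setminus\overline{B_1}$.

**Lemma 4 (gluing).** Let $f,\ell$ be $\Lambda$-immersions of $\Omega$, with $\ell$ smooth and $|D^2\ell|\le\Lambda$. If $\|f-\ell\|_{W^{2,2}}\le\eta(\Lambda)$, there is a $2\Lambda$-immersion $\tilde f$ that equals $f$ near one prescribed boundary circle, equals $\ell$ near the other, and satisfies
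$$\|\tilde f-\ell\|_{W^{2,2}}\le C(\Lambda)\|f-\ell\|_{W^{2,2}}.$$
It is smooth if $f$ is.

*Proof.* Let $\phi$ be a monotone radial cut-off, equal to $1$ near the first circle and $0$ near the second. Let $\zeta\in C_c^\infty(\Omega;[0,1])$ equal $1$ near $\operatorname{supp}D\phi$. With a standard mollifier $\varrho$, set
$$Tv(x)=\int\varrho(y)\,v(x+\delta\zeta(x)y)\,dy,\qquad\tilde f=\ell+\phi\,T(f-\ell).$$
For small $\delta$ the maps $x\mapsto x+\delta\zeta(x)y$ are uniformly smooth diffeomorphisms of $\Omega$. So $T$ is bounded on $W^{2,2}$, which gives the estimate.

On $\operatorname{supp}D\phi$, $T$ is a convolution, so $|D\tilde f-D\ell|\le C(\delta)\eta$. On $\{\zeta=0\}$, $D\tilde f$ equals $Df$ or $D\ell$ a.e. It remains to consider points near which $\phi=1$ and $\zeta>0$. There
$$D\tilde f(x)=\int\varrho(y)Df(x+\delta\zeta(x)y)\,dy+O(\Lambda\delta).$$
By the two-dimensional Poincaré inequality, this average is within $C\|D^2f\|_{L^2(B_{\delta\zeta(x)}(x))}\le C(\eta+\Lambda\delta)$ of the essential range of $Df$. Choose first $\delta$ and then $\eta$ small. ∎

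**Lemma 5.** Let $f$ be a branched immersion, $p\in S$ and $m=m_p$. Along some sequence $\rho_i\to0$,
$$\rho_i^{-m}(f(\rho_iz)-f(p))\to cR(z^m,0)\quad\text{in }W^{2,2}_{\rm loc}(\mathbb C\setminus\{0\}),$$
where $c>0$, $R\in SO(3)$ and $\mathbb R^3=\mathbb C\times\mathbb R$.

*Proof.* By (T1), the rescaled maps are $O(|z|^m)$ and their conformal factors converge locally uniformly to $e^{\omega(0)}|z|^{m-1}$. Their Laplacians and the gradients of their normals tend to zero in $L^2_{\rm loc}$. By elliptic estimates, a subsequence converges in $W^{2,2}_{\rm loc}$ to a conformal map into a plane. After a rotation this is a holomorphic function $F$ with $F(0)=0$ and $|F'|=e^{\omega(0)}|z|^{m-1}$. ∎

## 3. Proof of Theorem 1(i)

Pass to a subsequence realizing the lower limit. Since $e\ge cH^2-C$, the phase-field energies and $\int H_n^2d\mu_n$ are bounded. By Gauss–Bonnet, so is $\int|A_n|^2d\mu_n$. Apply (T4), and suppress $\psi_n$ from the notation.

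The components of $\Sigma\setminus S_{r_n}$ define a partition of $P$ and genera $g_{\mathcal C}$. We may assume these are independent of $n$. This gives condition 3 of the definition. Let $N=N_{n,\mathcal C}(r)$ be the component of $\Sigma\setminus S_r$ belonging to $\mathcal C$. As no area is lost,
$$\lim_{r\to0}\limsup_n\mu_n(N)=0.\tag{4}$$

**Clusters collapse.** We claim that (4) also holds for $\operatorname{diam}f_n(N)$. If $x\in f_n(N)$ and $B_\rho(x)$ misses $f_n(\partial N)$, Simon's monotonicity formula [26] gives
$$c\le\int_{N\cap f_n^{-1}(B_\rho(x))}(\rho^{-2}+H_n^2)\,d\mu_n .$$
Suppose that along a diagonal sequence the diameter is at least $d>0$, while the area and the diameters of the boundary curves tend to zero. For fixed small $\rho$, connectedness provides at least $cd/\rho$ disjoint such balls. Summing gives $cd/\rho\le C$, which is false for small $\rho$. This proves the claim, and hence condition 1.

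**Parity.** On an annulus about $p\in P$, complete the unit radial tangent vector and $\nu$ to an oriented frame. This is a $W^{1,2}$ map into $SO(3)$. It has the same class in $\pi_1(SO(3))=\mathbb Z_2$ on almost every circle. The class is preserved under weak $W^{1,2}$ convergence, since a subsequence converges uniformly on a suitable circle. By Lemma 5 it is $m_p\bmod2$ for $f$, and hence for $f_n$ when $n$ is large.

Extend the radial field from $\partial N$ to a vector field on $N$ with nondegenerate zeros. By Poincaré–Hopf, the number of zeros is congruent to $\chi(N)$, hence to $|\mathcal C|$, modulo $2$. The associated frame is defined away from the zeros and is nontrivial around each of them. Therefore $\sum_{p\in\mathcal C}m_p\equiv|\mathcal C|$, which is condition 2.

**Energy on $S_r$.** Put $v_n=2\int_0^{u_n}\sqrt W$. As in [20],
$$(\varepsilon_n|\nabla u_n|^2+W(u_n)/\varepsilon_n)\,d\mu_n\ge|\nabla v_n|\,d\mu_n=|d(v_n\,df_n)| .$$
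So $v_n$ is bounded in $BV_{\rm loc}(S\setminus P)$, and a subsequence of $u_n$ converges a.e. to some $u$ with values $\pm1$. Since $v_n\,df_n$ converges in $L^1_{\rm loc}$, the lower limit of the phase-field energies is at least $\sigma L(f,u)$.

On $S_r$ the metrics converge a.e. along a subsequence, and $A_n\rightharpoonup A$ in $L^2$. Convexity and Ioffe's lower semicontinuity theorem give
$$\int_{S_r}e(u,A)\,d\mu\le\liminf_n\int_{S_r}e(u_n,A_n)\,d\mu_n .$$
By (4) and the diameter bound, $[f_n,u_n]\to[\mathcal M]$ and the constraints pass to the limit.

**Energy on $N$.** We have $e\ge Q-C|H|$, and $\int_N|H_n|d\mu_n$ is negligible by (4). It remains to show
$$\liminf_n\int_{N_{n,\mathcal C}(r)}Q(u_n,A_n)\,d\mu_n\ge\Theta_{\mathcal C}\quad\text{for each small }r.\tag{5}$$
Since $Q\ge0$, we may assume $\mathcal C=\{p\}$ and $m_p=1$.

Let $f^i\to\ell$ be the rescalings from Lemma 5, with $\ell$ linear, and let $f_n^i$ be the same rescalings of $f_n$. After composing with diffeomorphisms that tend smoothly to the identity as $n\to\infty$, we may take $f_n^i$ conformal on $\Omega'=B_3\setminus B_{1/2}$. We may also assume that $|A_n|^2\mu_n$ converges to a finite measure on $S\setminus P$. Then
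$$\delta_i:=\limsup_n\int_{\Omega'}|A_{f_n^i}|^2d\mu\to0 .$$

Cover $\overline\Omega$ by discs in $\Omega'$. By (T3), on each disc $\log|\partial_1f_n^i|$ is harmonic up to a uniformly small error, and it converges in $L^1$ to $\log|\partial_1f^i|$. For large $n$ it is therefore bounded near $\overline\Omega$ independently of $i$. Hence $\limsup_n\|\Delta f_n^i\|_{L^2}^2\le C\delta_i$ there, and interior estimates give
$$\lim_i\limsup_n\|f_n^i-\ell\|_{W^{2,2}(\Omega)}=0 .$$
By Lemma 4 we can attach a planar end to the part of $\Sigma$ enclosed by $\Omega$, at a cost that vanishes in the same double limit. The result is a competitor for $\theta_{g_{\mathcal C}}$. Since $\int Q\,d\mu$ is scale invariant, (5) follows. ∎

## 4. Proof of Theorem 1(ii)

### Necks

A *neck with ends $m_1,\dots,m_q$* is a smooth immersion of a connected oriented surface with $q$ punctures that equals $R_i(\zeta^{m_i},0)$ near the $i$-th puncture. Here $R_i\in SO(3)$, and $\zeta\to\infty$ is a positively oriented coordinate.

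**Lemma 6.** Suppose $\sum(m_i-1)$ is even. Let $j\ge0$, with $j=0$ if $\sum m_i=1$. For any prescribed $R_i$ there are necks of genus $j$ with these ends and with $\int H^2d\mu$ arbitrarily small.

*Proof.* The rotations can be changed at arbitrarily small cost. Replace an end by $R(T^{-1}\log|\zeta|)(\zeta^m,0)$, where $R(\cdot)$ is a smooth path in $SO(3)$, locally constant outside $[1,2]$. This affects $O(T)$ dyadic annuli. On each, after scaling, the map is $O(1/T)$-close in $C^2$ to a flat immersion. The total cost is $O(1/T)$.

Next consider
$$h(z)=\Big(\frac{z^m}m+\frac{\bar z^{-l}}l,\;2\operatorname{Re}\int^z\xi^{(m-l)/2-1}d\xi\Big),$$
either on $\mathbb C\setminus\{0\}$ with $m,l\ge1$ of equal parity, or on $\mathbb C$ with $l=-1$ and $m\ge3$ odd. This map is single-valued and harmonic, its differential never vanishes, and
$$h_z\cdot h_z=-z^{m-1}z^{-l-1}+z^{m-l-2}=0 .$$
So it is a minimal immersion. Its end at infinity blows down smoothly to $(z^m/m,0)$. In the first case, its end at $0$ blows down to $(\bar\zeta^l/l,0)$ with $\zeta=1/z$, which is a rotation of $(\zeta^l/l,0)$. Applying Lemma 4 far out proves the lemma in genus zero for two ends of equal parity, and for one odd end. For a single end with $m=1$, take a plane.

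In general, start with the $q$ maps $\zeta\mapsto(\zeta^{m_i},0)$ on $\mathbb C$, and pair up those with $m_i$ even. Replace discs around the origins by the necks just constructed. We obtain an immersed surface whose components have genus zero. Over each distant point of the horizontal plane lie $\sum m_i$ flat sheets, at least one from each component.

Joining two such sheets by a small neck with ends $1,1$ either merges two components or adds a handle. Finitely many such operations give a connected surface of genus $j$. ∎

Since $Q(u_*,A)=k(u_*)H^2$, it follows that for every cluster and every $\eta>0$ there is a neck $h_{\mathcal C}$ of genus $g_{\mathcal C}$, with ends $(m_p)_{p\in\mathcal C}$ and prescribed rotations, and a Lipschitz function $v_{\mathcal C}$, such that
$$\int Q(v_{\mathcal C},A)\,d\mu\le\Theta_{\mathcal C}+\eta .\tag{6}$$
When $\sum m_p=1$, this is the definition of $\theta_{g_{\mathcal C}}$. As $Q$ vanishes on flat pieces, we may take $v_{\mathcal C}=1$ outside a compact set.

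### Recovery without constraints

*Flattening.* By Lemmas 5 and 4, we can modify $f$ in $B_{2\rho_i}(p)$ for each $p\in P$ so that it equals $f(p)+c_pR_p(z^{m_p},0)$ in $B_{\rho_i}(p)$. The integral of $1+|A|^2$ over the modified discs tends to zero. Set $u=1$ on these discs. This adds length $O(\rho_i)$.

*Smoothing.* Mollify $f$ in charts using a partition of unity, leaving it unchanged near $P$. The mollifications converge strongly in $W^{2,2}$. By the Poincaré argument of Lemma 4, they are immersions of $S\setminus P$ with locally uniform constants. Their differentials converge at Lebesgue points of $df$, hence $\mathcal H^1$-a.e. So both the bending energy and $L$ converge.

*Phase field.* On the resulting smooth surface, Modica's construction [20] gives Lipschitz functions $u_\varepsilon\to u$ with $|u_\varepsilon|\le1$ and $u_\varepsilon=1$ near $P$, whose phase-field energies tend to $\sigma L$. The bending energy converges by dominated convergence.

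*Inserting necks.* Near each cluster, replace discs of area $O(\varepsilon^2)$ by the corresponding compact part of $f(\mathcal C)+\varepsilon h_{\mathcal C}$, carrying the phase field $v_{\mathcal C}$. The ends match exactly, so by condition 3 we obtain a smooth immersion of $\Sigma$. On the inserted part, the phase-field energy and $\int|e-Q|\,d\mu$ are $O(\varepsilon)$, and (6) bounds $\int Q\,d\mu$.

A diagonal choice gives $(f_\varepsilon,u_\varepsilon)$ satisfying (ii), except that the constraints hold only in the limit. On each compact subset of $S\setminus P$, we have $f_\varepsilon\to f$ strongly in $W^{2,2}$ with uniform immersion constants, and $u_\varepsilon\to u$ in $L^1$.

### The constraints

Let $I=\mathcal V/\mathrm{area}^{3/2}$.

**Lemma 7.** There are smooth fields $\varphi^\pm$, supported in a fixed compact subset of $S\setminus P$ and arbitrarily small in $C^2$, with $I(f+\varphi^-)<I(f)<I(f+\varphi^+)$.

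*Proof.* This is clear unless $f$ is critical for $I$. In that case $H=2\mathcal A_0/(3\mathcal V_0)$ is constant. The Lipschitz map $f$ solves $\Delta f=-H\,\partial_1f\times\partial_2f$, so it is smooth on $S$. So is $\nu$, being a harmonic map of finite energy.

For $\phi\in C_c^\infty(S\setminus P)$ with $\int\phi\,d\mu=0$, the second variation of $\log I$ in the direction $\phi\nu$ is a negative multiple of
$$q(\phi)=\int|\nabla\phi|^2-|A|^2\phi^2\,d\mu .$$
Points have zero capacity, so it suffices to show that $q$ takes both signs on smooth mean-zero functions on $S$. Rapidly oscillating functions give $q>0$. If $S$ is disconnected, a locally constant function gives $q<0$.

If $S$ is connected, take $\phi=2-Hf\cdot\nu$, following [3]. It has mean zero, and the identity $(\Delta+|A|^2)(f\cdot\nu)=H$ gives $q(\phi)=-4\int|A^\circ|^2d\mu$. This is negative unless $f$ is a branched cover of a round sphere, say of degree $d$. Then $36\pi\mathcal V_0^2/\mathcal A_0^3=1/d$, so $d>g+1$ by (3). The Yang–Yau bound [28], whose proof allows the conformal factor to have zeros, gives
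$$\lambda_1\mathcal A_0\le8\pi(g+1)<8\pi d=|A|^2\mathcal A_0$$
for the first nonzero Laplace eigenvalue. So $q$ again takes a negative value. ∎

For small $\varepsilon$, some convex combination $\varphi$ of $\varphi^\pm$ satisfies $I(f_\varepsilon+\varphi)=I(f)$. The energy changes by $O(\|\varphi\|_{C^2})$, uniformly in $\varepsilon$. A diagonal choice, followed by dilations with factors tending to $1$, makes the area and volume exact.

Suppose finally that $\int u_\varepsilon\,d\mu_\varepsilon$ is too small; the other case is symmetric. Take a density point $x_0\notin P$ of $\{u=-1\}$, and a Lipschitz function $\zeta:\mathbb R\to J$ equal to $-C_0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Replace $u_\varepsilon$ by
$$\max\{u_\varepsilon,\ \zeta((\rho-|x-x_0|)/\varepsilon)\}.$$
For $\rho=0$ nothing changes. For fixed $\rho=\rho_0>0$ and small $\varepsilon$, the integral is too large. Some $\rho\in[0,\rho_0]$ therefore gives the exact value. The added energy is at most $C\rho_0+C\int_{B_{\rho_0}(x_0)}|A|^2d\mu+o(1)$. Letting $\rho_0\to0$ diagonally completes the proof of Theorem 1. ∎

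## 5. Decay for a two-phase plate

In this section assume $0<b^\pm<4k^\pm$. Define positive definite symmetric operators on symmetric matrices by
$$\mathbb A(\pm1)X:X=k^\pm(\operatorname{tr}X)^2-b^\pm\det X .$$

**Proposition 8.** Let $u:B_1\to\{\pm1\}$ be measurable, and let $v\in W^{2,2}(B_1)$ solve $\operatorname{div}\operatorname{div}(\mathbb A(u)D^2v)=0$. Then
$$\int_{B_\vartheta}|D^2v|^2\le C\vartheta^s\int_{B_1}|D^2v|^2\qquad(0<\vartheta<1)$$
holds (a) with some $s>1$ if (R) holds, and (b) with $s=2$ if $u$ depends only on $x_2$. The constants do not depend on $u$.

*Proof of (a).* With $a=4k-b$, the energy density is $4(a\,v_{z\bar z}^2+b|v_{zz}|^2)$. We have $|a^+-a^-|=\gamma_1$ and $|b^+-b^-|=\gamma_2$. Only upper bounds for these differences are used, and (R) is an open condition, so we may assume $\gamma_1,\gamma_2>0$. Put
$$t=\frac{\gamma_2}{\gamma_1+\gamma_2},\qquad\rho=\frac{\gamma_1+\gamma_2}{4(k^++k^-)},\qquad N^2=1+\max\{\tfrac{64}9t(1-t),4t\}.$$
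Condition (R) says that $\rho N<1$.

Since $\det D^2v$ is a null Lagrangian, the equation is unchanged by $(a,b)\mapsto(a+c,b-c)$ for constant $c$. Choose $c$ so that the means of $a^\pm$ and $b^\pm$ are $\bar a=2(1-t)(k^++k^-)$ and $\bar b=2t(k^++k^-)$. Then
$$\mathcal R=\operatorname{diag}(1-a/\bar a,\;1-b/\bar b,\;1-b/\bar b)$$
has norm at most $\rho$.

Give $\mathbb C^3$ the inner product with weights $(1-t,t/2,t/2)$, and write $Y(v)=(v_{z\bar z},v_{zz},v_{\bar z\bar z})$. The equation becomes
$$\int\langle(1-\mathcal R)Y(v),Y(\varphi)\rangle=0\qquad\text{for all }\varphi\in C_c^\infty(B_1).$$
Let $\mathcal B$ be the Beurling transform, $\mathcal B\varphi_{\bar z}=\varphi_z$. The orthogonal projection of $L^2(\mathbb C;\mathbb C^3)$ onto the closure of $\{Y(\varphi):\varphi\in C_c^\infty(\mathbb C)\}$ is
$$\Pi Y=(h,\mathcal Bh,\mathcal B^{-1}h),\qquad h=(1-t)Y_0+\tfrac t2\mathcal B^{-1}Y_1+\tfrac t2\mathcal BY_2 .$$
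It is bounded on $L^2(|z|^{-s})$ for $0\le s<2$, because these weights belong to the Muckenhoupt class $A_2$.

We claim that its norm for $s=1$ is at most $N$. The Fourier–Mellin transform decomposes $L^2(|z|^{-1})$ unitarily into modes $e_{\xi,n}=|z|^\xi(z/|z|)^n$ with $\operatorname{Re}\xi=-\frac12$. On these modes,
$$\mathcal Be_{\xi,n}=s_ne_{\xi,n-2},\qquad\mathcal B^{-1}e_{\xi,n}=s_{-n}e_{\xi,n+2},\qquad s_n=\frac{\xi+n}{\xi+2-n}.$$
To see this, transform the identity $\mathcal B\varphi_{\bar z}=\varphi_z$ for $\varphi\in C_c^\infty(\mathbb C\setminus\{0\})$. The functions $\varphi_{\bar z}$ are dense because $\xi+2-n\ne0$.

So $\Pi$ splits into blocks of rank one, acting on the modes $(n,n-2,n+2)$ of the three components. Put $x_n=|s_n|^2$ and $\varkappa(x)=x+x^{-1}-2$. The squared norm of a block is
$$\Big(1-t+\frac t2(x_n+x_{-n})\Big)\Big(1-t+\frac t2(x_n^{-1}+x_{-n}^{-1})\Big)
=1+\frac{t(1-t)}2\big(\varkappa(x_n)+\varkappa(x_{-n})\big)+\frac{t^2}4\varkappa\Big(\frac{x_n}{x_{-n}}\Big).$$
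Here
$$x_n=\frac{(n-\frac12)^2+(\operatorname{Im}\xi)^2}{(n-\frac32)^2+(\operatorname{Im}\xi)^2},$$
and by symmetry we may take $n\ge0$.

For $n=0$ we have $x_0\in[\frac19,1]$, so the squared norm is at most $1+\frac{64}9t(1-t)$. For $n=1$ we have $x_1=1$ and $x_{-1}\in[\frac9{25},1]$. For $n\ge2$ we have $x_n\in[1,9]$ and $x_{-n}\in[\frac{25}{49},1]$. In the last two cases, $\varkappa(x_n)+\varkappa(x_{-n})<8$ and $\varkappa(x_n/x_{-n})<16$, so the squared norm is at most $1+4t$. This proves the claim.

By Stein–Weiss interpolation between $s=1$ and $s=3/2$, there is $s>1$ with $\rho\|\Pi\|<1$ on $L^2(|z|^{-s})$.

Let $Y=1_{B_1}Y(v)$, and write $\Pi\mathcal RY=Y(v_1)$. Then $v-v_1$ is biharmonic in $B_1$. By interior estimates, $Y'=1_{B_1}Y(v-v_1)$ satisfies $\|Y'\|_{L^2(|z|^{-s})}\le C\|Y\|_{L^2}$. Now
$$Y=1_{B_1}\Pi\mathcal RY+Y',$$
and the Neumann series for this equation converges both in $L^2$ and in $L^2(|z|^{-s})$. Hence $\int_{B_1}|D^2v|^2|z|^{-s}\le C\int_{B_1}|D^2v|^2$, which proves (a).

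*Proof of (b).* Difference quotients and the Caccioppoli inequality bound every $\partial_1^jD^2v$ in $L^2_{\rm loc}$. A function $\phi$ with $\phi,\partial_1\phi,\partial_2\phi,\partial_1\partial_2\phi\in L^2_{\rm loc}$ is locally bounded. This applies to $v_{11}$ and $v_{12}$.

It also applies to the entry $M_{22}$ of $M=\mathbb A(u)D^2v$. To see this, integrate
$$\partial_2(\partial_2M_{22}+2\partial_1M_{12})=-\partial_1^2M_{11}$$
and its $x_1$-derivative along vertical lines. Since $M_{22}=k\Delta v-\frac b2v_{11}$, we obtain $\sup_{B_{1/2}}|D^2v|\le C\|D^2v\|_{L^2(B_1)}$. ∎

## 6. Proof of Theorem 2

Step 1 adapts Simon's comparison method [26]. Step 3 follows the strategy for optimal design with perimeter penalization, developed in [1, 17, 11] for scalar problems and in [2] for linear operators that include plates.

### Step 0. Competitors and multipliers

Modify $(f,u)$ on a compact subset of $S^\circ$, keeping $f$ a weak immersion there. By (T2), the result is a membrane with the same cluster data. If $g=0$, the modification may move points of $P$. But then components and clusters form a tree, so translating the components restores condition 1 without affecting the energy or the constraints.

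By (T1), such modifications preserve $\int K\,d\mu$. We may therefore add a small constant to $b^\pm$ and assume $0<b^\pm<4k^\pm$. Then $e\ge c|A|^2-C$.

Fix a component $S'$ of $S$. Let $E=S'\cap\{u=1\}$ and $G=(\mu(E),\mu(S'\setminus E),\mathcal V)$. If a phase is absent from $S'$, omit its entry; our competitors will then leave $u$ unchanged. Consider the first variations of the entries of $G$ under $f\mapsto f+\varphi$, with $\varphi\in C_c^\infty(S'\cap S^\circ;\mathbb R^3)$. They are locally continuous in the $W^{1,1}$ norm of $\varphi$.

Suppose first that they are linearly dependent. Testing with tangential fields $\varphi=df(X)$ shows that, if both phases occur, the two areas have equal coefficients in the linear relation. Since $\delta\mathcal V\neq0$, it follows that $H$ is constant, so $f$ is smooth. The set $E$ then minimizes length plus a smooth bulk term under an area constraint. Its boundary is smooth by the classical theory [19, 27], and the theorem holds on $S'$.

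Suppose now that they are independent. Test fields can be cut off near a point at small cost in $W^{1,1}$. So every point has a neighbourhood $B$, and fields $\varphi_i$ supported outside $\overline B$, for which the vectors $\delta G(\varphi_i)$ form a basis. Both $G$ and $\mathcal E$ are smooth functions of $(t_i)$ along $f+\sum t_i\varphi_i$. By the inverse function theorem, a small change $\Delta G$ caused by a modification in $B$ can be undone outside $B$. Hence there is a vector $\lambda$ such that $\mathcal F=\mathcal E+\lambda\cdot G$ satisfies
$$\mathcal F(f,u)\le\mathcal F(\tilde f,\tilde u)+C|\Delta G|^2\tag{7}$$
for all modifications in $B$ with $|\Delta G|$ small. All estimates below hold for small radii and are locally uniform in the centre.

### Step 1. Hölder continuity of the tangent plane

Work in a conformal chart and put $\mathcal D_f(r)=\int_{B_r}|D^2f|^2$. Let $\ell$ be the affine map for which $f-\ell$ and its gradient have mean zero on $B_{2r}\setminus B_r$. By Poincaré's inequality, Lemma 4 applies after scaling. It gives $\tilde f$ equal to $\ell$ on $B_r$ and to $f$ near $\partial B_{2r}$. Take $\tilde u$ constant on $B_{2r}$. Since $|\Delta G|\le Cr^2$, (7) gives
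$$\int_{B_{2r}}|A|^2d\mu+\operatorname{Per}(E;B_{2r})\le C(\mathcal D_f(2r)-\mathcal D_f(r))+Cr .\tag{8}$$

Let $\zeta$ be a cut-off between $B_r$ and $B_{2r}$. Since $|\Delta f|\le C|H|$,
$$\mathcal D_f(r)\le\int|\Delta(\zeta(f-\ell))|^2\le C\int_{B_{2r}}|A|^2d\mu+C(\mathcal D_f(2r)-\mathcal D_f(r)).$$
Together with (8), this gives $\mathcal D_f(r)\le\frac C{C+1}\mathcal D_f(2r)+r$. Iterating and using (8) again, we find $\alpha\in(0,\frac12)$ with
$$\mathcal D_f(r)+\operatorname{Per}(E;B_r)\le Cr^{2\alpha}.\tag{9}$$
Morrey's lemma gives $f\in C^{1,\alpha}$, which proves (a).

### Step 2. Comparison with the plate equation

Around any chosen centre, write the sheet as the graph of $w\in C^{1,\alpha}\cap W^{2,2}$ over its tangent plane. Then $|Dw|\le Cr^\alpha$ on $B_r$. Put $\mathcal D(r)=\int_{B_r}|D^2w|^2$.

Changing only the phases in (7) gives, whenever $E'\triangle E\Subset B_r$,
$$\operatorname{Per}(E;B_r)\le(1+Cr^\alpha)\operatorname{Per}(E';B_r)+C(\mathcal D(r)+r^2).\tag{10}$$
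In particular $\operatorname{Per}(E;B_r)\le C(r+\mathcal D(r))$.

In these coordinates, the bending integrand is a quadratic polynomial in $D^2w$ with coefficients smooth in $Dw$. The length is $\int_{\partial^*E}\sqrt{1+(Dw\cdot\tau)^2}\,d\mathcal H^1$. Varying $w$ in (7) therefore gives, for $\varphi\in C_c^\infty(B_r)$,
$$\Big|\int\mathbb A(u)D^2w:D^2\varphi\Big|\le C\int(r^\alpha|D^2w|+1)|D^2\varphi|+C\int|D\varphi|\,d\mathfrak m,\tag{11}$$
where $\mathfrak m=(1+|D^2w|^2)\,dx+\mathcal H^1|_{\partial^*E}$. The volume term is included by writing $\int\varphi=-\int x_1\partial_1\varphi$.

By (9), $\mathfrak m(B_\rho(y))\le C\rho^{2\alpha}$. So the Green potential $\psi$ of $\mathfrak m$ in $B_r$ satisfies
$$0\le\psi(y)\le C\int_0^{2r}\mathfrak m(B_\rho(y))\frac{d\rho}\rho\le Cr^{2\alpha}.$$
Consequently
$$\int|D\varphi|\,d\mathfrak m\le\|D^2\varphi\|_2\|D\psi\|_2\le C\big(r^{2\alpha}\mathfrak m(B_r)\big)^{1/2}\|D^2\varphi\|_2 .$$
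Let $v\in w+W_0^{2,2}(B_r)$ solve $\operatorname{div}\operatorname{div}(\mathbb A(u)D^2v)=0$. Since $\mathfrak m(B_r)\le C(r+\mathcal D(r))$, (11) and density yield
$$\int_{B_r}|D^2(w-v)|^2\le Cr^{2\alpha}(\mathcal D(r)+r).\tag{12}$$

### Step 3. The interface is $C^{1,\beta}$ outside $Z$

Put $\mathsf d(r)=\mathcal D(r)/r$. We claim that there are $\vartheta\in(0,\frac12)$ and $\eta,r_0>0$ such that
$$\int_{B_{\vartheta r}}|D^2v|^2\le\frac\vartheta{16}\int_{B_r}|D^2v|^2\qquad\text{if }r\le r_0\text{ and }\mathsf d(r)\le\eta .\tag{13}$$
If (R) holds, or if $u$ is constant on $B_r$, Proposition 8 gives this with no condition on $\mathsf d(r)$.

In general, fix $\vartheta$ so small that Proposition 8(b), applied on $B_{1/2}$, gives the factor $\vartheta/32$. Suppose (13) fails along a sequence with $r_j\to0$ and $\mathsf d(r_j)\to0$, and rescale to $B_1$. By (10), the sets $E_j$ subconverge in $L^1$ to a perimeter minimizer. Its boundary consists of disjoint chords. Their total length is at most $\pi$, by comparison with filling or emptying the disc. A chord meeting $B_{1/2}$ is longer than $\sqrt3$, so there is at most one such chord. Thus the limiting coefficients depend on only one Cartesian coordinate in $B_{1/2}$.

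Normalize $\|D^2v_j\|_2=1$ and subtract affine functions. A subsequence converges weakly to a solution $v_\infty$ of the limiting equation. Testing with $\zeta(v_j-v_\infty)$, for a cut-off $\zeta$, shows that the convergence is strong in $W^{2,2}_{\rm loc}$. This contradicts Proposition 8(b) and proves (13).

For small $r$, (12) and (13) give
$$\mathsf d(\vartheta r)\le\tfrac14\mathsf d(r)+Cr^{2\alpha}(\mathsf d(r)+1)\le\tfrac12\mathsf d(r)+Cr^{2\alpha}.$$
After decreasing $r_0$, the condition $\mathsf d\le\eta$ is preserved, so this inequality can be iterated.

Let $Z$ be the set of centres at which $\liminf_{r\to0}\mathsf d(r)>0$. Since $|A|^2\in L^1$, the standard density theorem gives $\mathcal H^1(Z)=0$. If $x_0\notin Z$, the iteration starts at a common radius for all centres near $x_0$. For these centres we obtain
$$\mathcal D(r)\le Cr^{1+\delta}\quad\text{for some }\delta\in(0,\alpha].\tag{14}$$
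So $Z$ is closed. Away from $\Gamma$, and everywhere under (R), no smallness of $\mathsf d$ is needed. Hence $Z\subset\Gamma$, and (c) holds.

Near $x_0\notin Z$, inequality (10) also holds in a fixed conformal chart, because the conformal factor is $C^{0,\alpha}$. With (14) it gives
$$\operatorname{Per}(E;B_r)\le\operatorname{Per}(E';B_r)+Cr^{1+\delta}.$$
By Tamanini's theorem [27], the boundary of such a planar set is a $C^{1,\beta}$ curve.

### Step 4. Smoothness

Fix a graph chart around a point of $\Gamma\setminus Z$ in which $\Gamma=\{x_2=h(x_1)\}$, and put $U=Dw$. Up to a constant,
$$\mathcal F=\int F(u,x,U,DU)\,dx+\sigma\int_\Gamma\mathcal L(U,\tau)\,d\mathcal H^1,\qquad\mathcal L(U,\tau)=\sqrt{|\tau|^2+(U\cdot\tau)^2}.$$
The volume is written as $-\int x_1U_1$. We extend $F$ to nonsymmetric matrices by adding the squared norm of the antisymmetric part.

The first variation in $U$ vanishes on curl-free test fields. By de Rham's theorem there is $\varpi\in L^2$ such that, for all test fields $\Phi$,
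$$\partial_U\mathcal F[\Phi]=\int(\mathbb B\,DU+B_0):D\Phi+\int S_0\cdot\Phi+\int_\Gamma S_1\cdot\Phi=\int\varpi\operatorname{curl}\Phi .\tag{15}$$
In each phase, $\mathbb B>0$ and $B_0$ are smooth functions of $U$, and $S_0$ is a smooth function of $(x,U,DU)$ with $|S_0|\le C(1+|DU|^2)$. Also $S_1=\sigma\partial_U\mathcal L(U,\tau)$. Thus (15) is a Stokes system for $U^\perp$.

We prove the following by induction on $j$, allowing $\beta>0$ to decrease at each stage:

$(I_j)$ $\Gamma$ is $C^{j+1,\beta}$, and $DU$ and $\varpi$ are piecewise $C^{j,\beta}$.

*The case $j=0$.* A source on $\Gamma$ can be put in divergence form:
$$S_1\mathcal H^1|_\Gamma=\partial_2\Big(1_{\{x_2>h(x_1)\}}\,S_1(x_1,h(x_1))\sqrt{1+h'^2}\Big).\tag{16}$$
By (14), $\int_{B_r}|S_0|\le Cr^{1+\delta}$, so the gradient of the Newtonian potential of $S_0$ is locally Hölder continuous. All sources are therefore divergences of piecewise Hölder fields, and (T5) gives $(I_0)$. In particular $w\in C^{1,1}$.

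*The interface equation.* Let $\Psi_t=\mathrm{id}+tX$ with $X\in C_c^1$, and put $U_t=U\circ\Psi_t^{-1}$ and $E_t=\Psi_t(E)$. The function $t^{-1}\operatorname{curl}U_t$ has compact support and mean zero. It converges in $L^4$ to an expression bilinear in $DU$ and $DX$. Bogovskii's right inverse of the divergence gives compactly supported fields $Y_t$ with $\operatorname{curl}(U_t+Y_t)=0$ and $Y_t/t\to Y$ in $W^{1,4}$.

So $U_t+Y_t$ is the gradient of a competitor with $\Delta G=O(t)$. By (7) and (15),
$$0=\frac d{dt}\Big|_{t=0}\mathcal F(U_t,E_t)+\int\varpi\operatorname{curl}Y .$$
After changing variables by $\Psi_t$, this reads
$$\sigma\int_\Gamma\mathcal L_\tau(U,\tau)\cdot DX\,\tau\,d\mathcal H^1=\int T:DX+T_0\cdot X\,dx,$$
where $T$ and $T_0$ are smooth functions of $(x,U,DU,\varpi)$ in each phase.

Take $X=\phi(x_1)\zeta((x_2-h(x_1))/\rho)e_2$ with cut-offs $\phi,\zeta$ and $\zeta(0)=1$, and let $\rho\to0$. We obtain, in distributions,
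$$\sigma\frac d{dx_1}\mathcal L_{\tau_2}\big(U(x_1,h),(1,h')\big)=[T_{22}-h'T_{21}],\tag{17}$$
where the brackets denote the upper trace minus the lower trace.

*The inductive step.* Assume $(I_j)$. The right side of (17) is $C^{j,\beta}$, and $U(x_1,h(x_1))$ is $C^{j+1,\beta}$. Since $\mathcal L_{\tau_2\tau_2}>0$, the implicit function theorem gives $h\in C^{j+2,\beta}$.

Now $\mathbb B$ and $B_0$ are piecewise $C^{j+1,\beta}$, and $S_1\in C^{j+1,\beta}(\Gamma)$. Extend $S_0$ from each side as a $C^{j,\beta}$ function and take Newtonian potentials. This writes $S_0$ as the divergence of a piecewise $C^{j+1,\beta}$ field, plus a $C^{j+1,\beta}$ density on $\Gamma$, to which (16) applies. Then (T5) gives $(I_{j+1})$.

Away from $\Gamma$ the same argument applies with no interface terms. This proves (b), and completes the proof of Theorem 2. ∎

### Proof of Corollary 3

Schygulla [25] provides a smooth sphere with the prescribed area and volume and with $\int H^2d\mu<32\pi$. Give it any smooth partition with the prescribed phase areas. If the listed parameters are small, comparison with this membrane shows that every minimizer also has $\int H^2d\mu<32\pi$.

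By the Li–Yau inequality in (T1), $f$ is injective and unbranched. All clusters are then single points, so $S=S^\circ$ is one sphere. Condition (R) holds, and Theorem 2 together with compactness of $S$ gives the conclusion. ∎

## References

1. L. Ambrosio, G. Buttazzo, *An optimal design problem with perimeter penalization*, Calc. Var. 1 (1993).
2. A. Arroyo-Rabasa, *Regularity for free interface variational problems in a general class of gradients*, arXiv:1603.00940.
3. J. L. Barbosa, M. do Carmo, *Stability of hypersurfaces with constant mean curvature*, Math. Z. 185 (1984).
4. K. Brazda, L. Lussardi, U. Stefanelli, *Existence of varifold minimizers for the multiphase Canham–Helfrich functional*, arXiv:1912.02614.
5. J. Chen, Y. Li, *Bubble tree of branched conformal mappings and applications to the Willmore functional*, Amer. J. Math. 136 (2014); arXiv:1112.1818.
6. J. Choi, H. Dong, L. Xu, *Gradient estimates for Stokes and Navier–Stokes systems with piecewise DMO coefficients*, arXiv:2105.05429.
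7. R. Choksi, M. Morandotti, M. Veneroni, *Global minimizers for axisymmetric multiphase membranes*, ESAIM COCV 19 (2013).
8. H. Dong, H. Li, L. Xu, *On higher regularity of Stokes systems with piecewise Hölder continuous coefficients*, arXiv:2309.06722.
9. S. Eichmann, *Lower regularity assumption for an Euler–Lagrange equation on the contact line of the phase dependent Helfrich energy*, arXiv:2011.12632.
10. C. M. Elliott, B. Stinner, *A surface phase field model for two-phase biological membranes*, SIAM J. Appl. Math. 70 (2010).
11. N. Fusco, V. Julin, *On the regularity of critical and minimal sets of a free interface problem*, arXiv:1309.6810.
12. F. Hélein, *Harmonic Maps, Conservation Laws and Moving Frames*, 2nd ed., Cambridge, 2002.
13. M. Helmers, *Convergence of an approximation for rotationally symmetric two-phase lipid bilayer membranes*, arXiv:1603.05231.
14. F. Jülicher, R. Lipowsky, *Shape transformations of vesicles with intramembrane domains*, Phys. Rev. E 53 (1996).
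15. E. Kuwert, Y. Li, *$W^{2,2}$-conformal immersions of a closed Riemann surface into $\mathbb R^n$*, Comm. Anal. Geom. 20 (2012).
16. T. Lan, D. Martino, T. Rivière, *The analysis of Willmore surfaces and its generalizations in higher dimensions*, arXiv:2511.01777.
17. F.-H. Lin, *Variational problems with free interfaces*, Calc. Var. 1 (1993).
18. B. Lledos, R. Marziani, H. Olbermann, *Interacting phase fields yielding phase separation on surfaces*, arXiv:2406.15300.
19. F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge, 2012.
20. L. Modica, *The gradient theory of phase transitions and the minimal interface criterion*, Arch. Ration. Mech. Anal. 98 (1987).
21. A. Mondino, C. Scharrer, *Existence and regularity of spheres minimising the Canham–Helfrich energy*, arXiv:1904.12074.
22. S. Müller, V. Šverák, *On surfaces of finite total curvature*, J. Differential Geom. 42 (1995).
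23. H. Olbermann, M. Röger, *Phase separation on varying surfaces and convergence of diffuse interface approximations*, arXiv:2307.01865.
24. R. Schoen, K. Uhlenbeck, *A regularity theory for harmonic maps*, J. Differential Geom. 17 (1982).
25. J. Schygulla, *Willmore minimizers with prescribed isoperimetric ratio*, Arch. Ration. Mech. Anal. 203 (2012).
26. L. Simon, *Existence of surfaces minimizing the Willmore functional*, Comm. Anal. Geom. 1 (1993).
27. I. Tamanini, *Boundaries of Caccioppoli sets with Hölder-continuous normal vector*, J. Reine Angew. Math. 334 (1982).
28. P. Yang, S.-T. Yau, *Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds*, Ann. Scuola Norm. Sup. Pisa 7 (1980).
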